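# Fully Polarized Emission from Gravitational Wave Scattering on Magnetospheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic point dipole in vacuum is known to convert an isotropic, unpolarized gravitational wave background into electromagnetic radiation with a degree of polarization of at most $7/54$. We show that for a dipole of radius $R$ this polarization decays as $\ln(\omega R)/2(\omega R)^2$, and that a magnetospheric plasma replaces it by a much stronger effect. We work in geometric optics and keep all impact parameters, vacuum birefringence and the rotation of the magnetic field along each ray. We prove that the net polarization of the unresolved star tends to 100% as the plasma-induced phase $\Lambda$ grows. This holds for general asymptotically dipolar fields and density profiles, and the limiting cross section is an explicit integral independent of the plasma. For the Goldreich–Julian model the polarization deficit is $O(\Lambda^{-1/3})$ at fixed vacuum birefringence, and it vanishes uniformly in the strength of the latter. As a consequence, resonant conversion supplies a vanishing fraction of the flux in the limit in which the stationary phase approximation becomes exact.

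## 1 Introduction

A gravitational wave (GW) crossing a magnetic field sources electromagnetic (EM) waves of the same frequency [1, 2]. Neutron stars are natural sites for this inverse Gertsenshtein effect, and their spectra have been used to constrain a stochastic gravitational wave background (SGWB) at high frequencies [3–6].

Building on Ref. [7], Domcke, García-Cely and Lee [8] treated the conversion as a three-dimensional scattering problem. They found that a point dipole in vacuum emits polarized radiation even if the SGWB is isotropic and unpolarized, with a degree of polarization $p\le 7/54\simeq0.13$. They included medium effects for one photon mode and a fixed field direction, and left the combination of geometry and plasma open.

The purpose of this paper is to solve the combined problem when the plasma dominates the birefringence. We find that the polarization then approaches its largest possible value, $p=1$, and is directed perpendicular to the projection of the dipole on the sky. We also obtain the limiting cross section and bound the rate of convergence. The vacuum mechanism, in contrast, turns out to be negligible for an object of stellar size.

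Two ingredients are known. First, Refs. [3, 4] observed that the photon mode polarized perpendicular to the local field hardly feels a strongly magnetized plasma, and therefore converts more efficiently. These works use a direction-averaged field with fixed polarization axes, so they do not determine the net Stokes parameters of the star. Second, photon modes follow a slowly turning field [9], which aligns the polarization of thermal surface emission [10], except on rays nearly tangent to the field [11].

For GW conversion the source is coherent and extends through the region in which the field turns. Côté and Fortin [6] recently stressed that this rotation cannot be dropped. They solved the problem without plasma in the two geometries where the rotation is absent, namely radial rays and rays parallel to the dipole. Ref. [5] treats the three-dimensional magnetosphere, but only its resonant contribution. Here we keep the rotation on every ray and control the resonant and non-resonant contributions together.

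Section 2 defines the observables and treats a finite dipole in vacuum. Section 3 sets up the conversion in a birefringent medium. Section 4 proves the general result, and Section 5 applies it to neutron stars. We conclude in Section 6. Appendix A collects properties of the dipole field, Appendix B proves the error bounds, and Appendix C derives the cross section for strong vacuum birefringence.

## 2 Finite-Size Dipole in Vacuum

**Observables.** We use Heaviside–Lorentz units. The observer lies in the direction $\hat{\mathbf n}=\hat{\mathbf e}_z$, and the dipole moment is $\mathbf m=m(\sin\alpha,0,\cos\alpha)$. The SGWB is isotropic and unpolarized.

We write the EM power per solid angle in the polarization $\mathbf e$ as $\mathbf e^\dagger\Sigma\,\mathbf e$ times the GW intensity per steradian. If the Hermitian $2\times2$ matrix $\Sigma$ has eigenvalues $\sigma_1\ge\sigma_2\ge0$, the cross section and the degree of polarization are

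$$
\sigma=\operatorname{tr}\Sigma,\qquad p=\frac{\sigma_1-\sigma_2}{\sigma_1+\sigma_2}. \tag{2.1}
$$

Our $\sigma$ is the quantity called $d\sigma/d\Omega$ in the SGWB example of Ref. [8].

**Scattering Integrals.** Consider a GW direction $\hat{\mathbf k}$ with polar angles $(\theta,\phi)$. Let $\tilde{\mathbf B}_T$ be the component transverse to $\hat{\mathbf k}$ of the Fourier transformed field at $\mathbf q=\omega(\hat{\mathbf n}-\hat{\mathbf k})$. By Section 4.2 of Ref. [8], this direction contributes $G\omega^2|\tilde{\mathbf B}_T|^2/2\pi$ to the polarization in the scattering plane, and $\cos^2\theta$ times as much to the orthogonal one.

Take a field that is dipolar for $r>R$ and uniform for $r<R$, as generated by a surface current. Then

$$
\tilde{\mathbf B}=\big[\mathbf m-\hat{\mathbf q}(\hat{\mathbf q}\cdot\mathbf m)\big]F(qR),\qquad F(x)=3j_1(x)/x .
$$

With $s=\sin(\theta/2)$ we have $q=2\omega s$, $d\Omega=4s\,ds\,d\phi$ and

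$$
|\tilde{\mathbf B}_T|^2=m^2F^2\Big[\sin^2\!\alpha\sin^2\!\phi+s^2\big(s\sin\alpha\cos\phi+\sqrt{1-s^2}\cos\alpha\big)^2\Big].
$$

Integration over $\phi$ gives $\Sigma_{xy}=0$ and

$$
\begin{aligned}
\sigma&=2Gm^2\omega^2\!\int_0^1\! ds\,sF^2\big[1+(1-2s^2)^2\big]\big[(1+s^4)\sin^2\!\alpha+2s^2(1-s^2)\cos^2\!\alpha\big],\\
\Sigma_{yy}-\Sigma_{xx}&=4Gm^2\omega^2\sin^2\!\alpha\int_0^1\! ds\,s^3F^2(1-s^2)(1-s^4).
\end{aligned}\tag{2.2}
$$

For $\omega R\to0$ we have $F\to1$. At $\alpha=\pi/2$ the two lines then equal $9/5$ and $7/30$ in units of $Gm^2\omega^2$, which reproduces $p=7/54$.

For $\omega R\to\infty$ we use $\int_0^\infty xF^2dx=9/4$ and $F^2=9x^{-4}\cos^2x+O(x^{-5})$. At fixed $\sin\alpha\neq0$ this yields

$$
\sigma\to\frac{9Gm^2\sin^2\!\alpha}{4R^2},\qquad p=\frac{\ln(\omega R)+O(1)}{2(\omega R)^2}. \tag{2.3}
$$

The value $7/54$ thus belongs to wavelengths larger than the source. For $R=10$ km and a frequency of 30 GHz, Eq. (2.3) gives $p\simeq2\times10^{-13}$.

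## 3 Conversion in a Birefringent Medium

**Rays and Modes.** From now on $\omega R\gg1$ and the refractive indices are close to one, so that GWs and photons share straight rays. We label a ray parallel to $\hat{\mathbf n}$ by its impact parameter $\mathbf b=b(\cos\phi,\sin\phi)$. The star absorbs photons. Integrals along a ray therefore start at $z=\sqrt{R^2-b^2}$ if $b<R$, and at $z=-\infty$ otherwise.

Write the transverse field as $(B_x,B_y)=B_T(\cos\psi,\sin\psi)$. The ordinary and extraordinary modes are polarized along $\mathbf e_O=(\cos\psi,\sin\psi)^T$ and $\mathbf e_X=(-\sin\psi,\cos\psi)^T$. For a cold plasma, far below the cyclotron frequency and for $B\ll B_{\rm crit}=m_e^2/e$, their wave numbers are $\omega+\Delta_{O,X}$ with [2, 5]

$$
\Delta_O=7\kappa B_T^2-\frac{\omega_p^2}{2\omega}\frac{B_T^2}{B^2},\qquad \Delta_X=4\kappa B_T^2,\qquad \kappa=\frac{\alpha_{\rm em}\,\omega}{90\pi B_{\rm crit}^2}. \tag{3.1}
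$$

We separate the plasma term into a strength $\lambda$ and a profile $N$ by setting $\omega_p^2/2\omega=\lambda N(\mathbf r)$. We also define $H=\Delta_O\mathbf e_O\mathbf e_O^T+\Delta_X\mathbf e_X\mathbf e_X^T$.

**Transport Equation.** The effective current of Ref. [8] reduces to $i\omega\,\hat{\mathbf n}\times(h\mathbf B)$. For a slowly varying amplitude $\mathbf A$, the wave equation becomes

$$
\mathbf A'=iH\mathbf A-\frac1{2\sqrt2}\begin{pmatrix}B_y&-B_x\\B_x&B_y\end{pmatrix}\begin{pmatrix}h_+\\h_\times\end{pmatrix}, \tag{3.2}
$$

where a prime denotes $\partial_z$. Let $\mathcal R(\psi)$ be the rotation by $\psi$. The matrix in Eq. (3.2) is $S\,\mathcal R(\pi/2)$ with $S=B_T\mathcal R(-\psi)$, and the constant rotation has no effect on unpolarized GWs. The outgoing wave is therefore determined by

$$
M(\mathbf b)=\int dz\,U(z)S(z),\qquad U'=-iUH,\quad U(\infty)=1, \tag{3.3}
$$

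where $U$ is unitary.

The normalization is fixed by the conversion probability $4\pi GB_T^2L^2$ of a uniform domain of length $L$. The SGWB illuminates all rays equally, and the flux of an unresolved source is the integral over its image. Averaging over the two GW polarizations gives

$$
\Sigma=2\pi G\int d^2b\;MM^\dagger . \tag{3.4}
$$

Eqs. (3.1)–(3.4) define the model. The lemma and theorems below follow from them without further approximation.

As a check, set $H=0$. Then $M$ is a multiple of a rotation and the emission is unpolarized, as is known for forward conversion [8]. For the transparent sphere of Section 2, Parseval's theorem turns Eq. (3.4) into $\sigma=(G/\pi)\int d^2q\,|\tilde{\mathbf B}_T|^2$, which agrees with Eq. (2.3).

## 4 Plasma-Dominated Magnetospheres

### 4.1 Adiabatic Amplitudes

Projecting $S$ on the two modes gives the row vectors

$$
S_O=B_T(\cos2\psi,\ \sin2\psi),\qquad S_X=B_T(-\sin2\psi,\ \cos2\psi).
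$$

Their components refer to the two GW polarizations. The angle $2\psi$ appears because the photon modes turn with the field while the spin-2 GW does not. We define

$$
a_{j}=\int dz\,S_{j}\,e^{i\int_z^\infty\Delta_{j}}\quad(j=O,X),\qquad M_X=\mathbf e_X(\infty)\,a_X .
$$

The matrix $M_X$ describes photons that are created in the extraordinary mode and remain in it. Its cross section, $\sigma_X=2\pi G\int d^2b\,|a_X|^2$, is

$$
\sigma_X=2\pi G\!\int\! d^2b\!\int\! dz_1dz_2\,B_T(z_1)B_T(z_2)\cos\!\big[2\psi(z_1)-2\psi(z_2)\big]\cos\!\Big[4\kappa\!\int_{z_1}^{z_2}\!\!B_T^2\,dz\Big]. \tag{4.1}
$$

This expression does not depend on the plasma.

Far along any ray, the transverse field of a dipole with $\sin\alpha\ne0$ points along $-\hat{\mathbf e}_x$. Hence $\mathbf e_X(\infty)=-\hat{\mathbf e}_y$ on every ray, which is why the polarization survives the integration over the image.

Let $\|\cdot\|$ be the Frobenius norm, and define the relative error

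$$
\mathcal E=\frac{2\pi G}{\sigma_X}\int d^2b\,\|M-M_X\|^2 .
$$

Since $\hat{\mathbf e}_x^TM_X=0$, we have $\sigma_2\le\Sigma_{xx}\le\mathcal E\sigma_X$. Together with the triangle inequality this gives

$$
\Big|\sqrt{\sigma/\sigma_X}-1\Big|\le\sqrt{\mathcal E},\qquad 1-p\le\frac{2\Sigma_{xx}}{\sigma}\le8\,\mathcal E . \tag{4.2}
$$

The last step uses $\sigma\ge\sigma_X/4$ if $\mathcal E\le1/4$, and is trivial otherwise.

It remains to bound $\mathcal E$. We use the integration by parts familiar from the adiabatic theorem [12], in a form that needs no gap between the modes.

**Lemma.** *Consider a ray on which $B_T\neq0$ and $V=\int|\psi'|\,dz<\infty$. Set*

$$
\Theta(z)=\int_z^\infty(\Delta_O-\Delta_X),\qquad \epsilon=\sup_z\Big|\int_z^\infty\psi'e^{i\Theta}\Big| .
$$

*Then*

$$
\|M-M_X\|\le|a_O|+\sqrt2\,(1+V)\,\epsilon\int B_T\,dz . \tag{4.3}
$$

*Proof.* Let $D=\operatorname{diag}\big(e^{i\int_z^\infty\Delta_O},e^{i\int_z^\infty\Delta_X}\big)$, and define the unitary matrix $Y$ by $U=\mathcal R(\psi(\infty))\,YD\,\mathcal R(-\psi)$. Eq. (3.3) gives $Y(\infty)=1$ and $Y'=-YP'$, where

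$$
P(z)=\int_z^\infty\psi'\begin{pmatrix}0&-e^{i\Theta}\\e^{-i\Theta}&0\end{pmatrix}.
$$

Integrating by parts, we find $1-Y(z)=Y(z)P(z)+\int_z^\infty Y'P$. The operator norms of $P$ and $Y'$ are at most $\epsilon$ and $|\psi'|$, so that of $1-Y$ is at most $(1+V)\epsilon$.

Replacing $Y$ by $1$ in $M$ gives $\mathbf e_O(\infty)a_O+M_X$. Since $\|S\|=\sqrt2B_T$, Eq. (4.3) follows. ∎

### 4.2 Complete Polarization

**Theorem 1.** *Assume the following.*

1. *For $r\ge R$ the field $\mathbf B$ is continuously differentiable. It differs from a nonzero dipole with $\sin\alpha\ne0$ by a term of order $r^{-4}$ with gradient of order $r^{-5}$.*
2. *Almost every ray avoids the zeros of $B_T$.*
3. *The profile $N$ is positive almost everywhere, and $r^3N$ is bounded.*

*Then $0<\sigma_X<\infty$ for every fixed $\kappa\geq0$, and as $\lambda\to\infty$,*

$$
\Sigma\to\sigma_X\,\hat{\mathbf e}_y\hat{\mathbf e}_y^T,\qquad p\to1 . \tag{4.4}
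$$

The second assumption is mild, since the zeros of a two-component field generically form curves. Appendix A verifies it for the dipole. Resonances, mode crossings and surfaces of vanishing density are all allowed.

*Proof.* On almost every ray we have $B_T\ne0$ everywhere and $N>0$ almost everywhere. At large $|z|$ the vector $r^3(B_x,B_y)$ tends to a nonzero constant and its derivative is $O(z^{-2})$. Thus $V<\infty$.

Define $y(z)=\int_z^\infty NB_T^2/B^2$. This function is absolutely continuous, with $y'<0$ almost everywhere. Both $a_O$ and the integral in $\epsilon$ have the form $\int v(z)e^{-i\lambda y(z)}dz$, with $v$ integrable and independent of $\lambda$. After changing the integration variable to $y$, the Riemann–Lebesgue lemma shows that they tend to zero.

The convergence is uniform in the lower limit, because the ray can be cut into finitely many pieces on each of which $\int|v|$ is as small as we wish. Hence $\epsilon\to0$, and the Lemma gives $M\to M_X$ for almost every $\mathbf b$.

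Both matrices are bounded by $\sqrt2\int B_T\,dz\le{\rm const}/\max(b,R)^2$, which is square integrable over the image. Dominated convergence gives $\int d^2b\,\|M-M_X\|^2\to0$. Appendix A shows that the distant rays alone make $\sigma_X$ positive. Therefore $\mathcal E\to0$, and Eq. (4.2) proves the claim. ∎

**Example: Nearly Polar View.** Take a pure dipole of strength $\mu=m/4\pi=B_{\max}R^3/2$ and set $\kappa=0$. The integral (4.1) is continuous in $\alpha$. At $\alpha=0$ the angle $2\psi$ is constant modulo $2\pi$ on each ray, and $B_T=3\mu b|z|/r^5$. This gives $|a_X|=2\mu/b^2$ for $b>R$ and $|a_X|=\mu b/R^3$ for $b<R$, so that

$$
\lim_{\alpha\to0}\ \lim_{\lambda\to\infty}\sigma=\frac{9\pi^2G\mu^2}{R^2}. \tag{4.5}
$$

Without plasma, the two halves of every ray with $b>R$ cancel at $\alpha=0$, and the same star has $\sigma=2\pi^2G\mu^2/R^2$. Although the plasma removes one photon mode, it raises the flux in this limit by a factor $9/2$.

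## 5 Application: Neutron Stars

We now take a pure dipole with the Goldreich–Julian (GJ) density [13], $n_e=2\mathcal M|\boldsymbol\Omega\cdot\mathbf B|/e$. Here $\boldsymbol\Omega$ is the angular velocity and $\mathcal M$ a constant multiplicity. Then

$$
N=\frac{\nu(\hat{\mathbf r})}{r^3},\qquad \nu=\big|3(\hat{\boldsymbol\Omega}\cdot\hat{\mathbf r})(\hat{\mathbf m}\cdot\hat{\mathbf r})-\hat{\boldsymbol\Omega}\cdot\hat{\mathbf m}\big|,\qquad\lambda=\frac{\mathcal Me\Omega\mu}{m_e\omega}.
$$

The vacuum and plasma phases accumulated outside a given radius are of order one at $r_V$ and $r_P$, respectively:

$$
r_V=(4\kappa\mu^2)^{1/5},\qquad r_P=\sqrt\lambda,\qquad r_c=\max(R,r_V),\qquad\Lambda=\frac{r_P^2}{r_c^2}. \tag{5.1}
$$

The radius $r_c$ sets the size of the conversion region, and $\Lambda$ measures the plasma phase across it.

**Theorem 2.** *Suppose that $\sin\alpha$, $\hat{\boldsymbol\Omega}\cdot\hat{\mathbf n}$ and $\nu(\hat{\mathbf n})$ are nonzero. There are constants $c,C>0$, depending only on the directions $\hat{\mathbf n}$, $\hat{\mathbf m}$ and $\hat{\boldsymbol\Omega}$, such that for all $R>0$, $\kappa\ge0$ and $\Lambda\ge1$,*

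$$
c\,\frac{G\mu^2}{r_c^2}\le\sigma_X\le C\,\frac{G\mu^2}{r_c^2}, \tag{5.2}
$$

$$
\frac{1-p}{8}\le\mathcal E\le C\min\Big\{\frac{r_c^2}{R^2}\,\Lambda^{-1/3},\ \Lambda^{-1/30}\Big\}. \tag{5.3}
$$

*Moreover, as $R/r_V\to0$,*

$$
\sigma_X=\frac{G\mu^2}{r_V^2}\Big[K(\alpha)+O\big((R/r_V)^{2/9}\big)\Big], \tag{5.4}
$$

*where $K(\alpha)>0$ is the convergent integral (C.2).*

The proof is given in Appendices A–C. The excluded lines of sight form a set of measure zero.

The exponent $1/3$ arises from rays with $|\sin\phi|\lesssim\Lambda^{-1/3}$, which can pass close to points where $\mathbf B\parallel\hat{\mathbf n}$. This is the quasi-tangential propagation of Ref. [11]. The exponent $1/30$ has not been optimized. Its role is to show that $p\to1$ and $\sigma/\sigma_X\to1$ uniformly in $r_V/R$, including the regime where resonant surfaces lie outside the star.

Eq. (5.4) gives $\sigma_X\propto\omega^{-2/5}$. The same scaling results from multiplying the radial probability $\propto\omega^{-4/5}$ by an effective area $\propto r_V^2$, in the manner of Ref. [4]. The theorem supplies the coefficient and its dependence on the inclination.

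**Resonant Conversion.** Let $g=r^6B^2/\mu^2=1+3(\hat{\mathbf m}\cdot\hat{\mathbf r})^2$. The ordinary mode is resonant where $7\kappa B^2=\lambda N$, that is, at

$$
r_{\rm res}^3=\frac{7g}{4\nu}\,\frac{r_V^5}{\lambda}.
$$

Away from the surface $\nu=0$, the stationary phase approximation requires $\lambda/r_{\rm res}^2\sim(\lambda/r_V^2)^{5/3}\gg1$ [8]. This implies $r_{\rm res}\ll r_V$. A resonance outside the star then forces $r_c=r_V$, and the requirement becomes $\Lambda\gg1$. In this limit Theorem 2 gives $\sigma/\sigma_X\to1$, and $\sigma_X$ contains no resonant contribution.

The stationary phase estimate is consistent with this. Each crossing contributes $2\pi B_T^2/|\Delta_O'|$ to $|a_O|^2$, so that

$$
\sigma_{\rm res}\simeq4\pi^2G\int d^3r\,B^2\,\delta(7\kappa B^2-\lambda N)=\frac{4\pi^2}{3\Lambda}\,\frac{G\mu^2}{r_V^2}\int d\Omega_{\hat{\mathbf r}}\,\frac g\nu . \tag{5.5}
$$

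The last integral runs over directions with $r_{\rm res}>R$ and excludes a neighborhood of $\nu=0$, where the approximation fails. This contribution is smaller than Eq. (5.4) by a factor of order $1/\Lambda$. The dominance of the resonance found in Ref. [8] for the ordinary mode on a radial ray therefore does not extend to the total flux at large $\Lambda$.

**Range of Validity.** The following estimates concern the model and are not part of the theorems. For a rotation period $T$ and $f=\omega/2\pi$,

$$
\begin{aligned}
\frac{r_V}{R}&\simeq3.1\Big(\frac{f}{10^{12}\,{\rm Hz}}\Big)^{1/5}\Big(\frac{B_{\max}}{10^{13}\,{\rm G}}\Big)^{2/5}\Big(\frac{R}{10\,{\rm km}}\Big)^{1/5},\\
\frac{r_P}{R}&\simeq54\Big[\mathcal M\,\frac{10^{12}\,{\rm Hz}}{f}\,\frac{B_{\max}}{10^{13}\,{\rm G}}\,\frac{R}{10\,{\rm km}}\,\frac{1\,{\rm s}}{T}\Big]^{1/2}.
\end{aligned}
$$

The polarization freezes near $r_P$. The model applies if this radius lies well inside both the cyclotron radius $r_{\rm cyc}$, where $eB/m_e=\omega$, and the light cylinder $1/\Omega$.

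An ordinary pulsar meets these conditions. For $B_{\max}=10^{12}$ G, $T=1$ s, $R=10$ km, $\mathcal M=1$ and $f=30$ GHz we find

$$
r_V\simeq0.6R,\qquad r_P\simeq100R,\qquad r_{\rm cyc}\simeq360R,\qquad 1/\Omega\simeq4800R .
$$

Hence $\Lambda\simeq10^4$, while the refractive indices differ from one by at most about $3\times10^{-3}$.

As in Ref. [8], we neglect the gravitational field of the star and conversion beyond the magnetosphere. Relativistic streaming along the field multiplies $N$ by a positive factor. Theorem 1 allows for this, but $\Lambda$ can be reduced considerably.

## 6 Conclusions

We have determined the intensity and polarization of the EM emission from a plasma-dominated magnetosphere in an isotropic, unpolarized SGWB. The vacuum polarization of at most $7/54$ disappears for wavelengths small compared with the star. The plasma instead selects the extraordinary mode and carries it to the same final direction on almost every ray, so that the net polarization tends to one. The cross section tends to Eq. (4.1), which depends on the magnetic field but not on the plasma profile.

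For the GJ model we have bounded the rate of convergence and shown that the resonance does not contribute at leading order. We have not evaluated the constant in Eq. (5.3), so we do not predict a numerical value of $p$ for a particular star. The net polarization at $\Lambda\lesssim1$, which includes the X-ray band studied in Ref. [6], also remains open.

## A Dipole Geometry

**Parametrization.** On a ray we set $z=b\tan t$, so that $r=b/\cos t$ and $dz=r^2dt/b$. The transverse field is $B_x+iB_y=\mu W/r^3$, with

$$
W(t,\phi)=3\cos t\,(\sin\alpha\cos\phi\cos t+\cos\alpha\sin t)\,e^{i\phi}-\sin\alpha,\qquad\psi=\arg W. \tag{A.1}
$$

We have $\operatorname{Im}(We^{-i\phi})=\sin\alpha\sin\phi$ and $|\partial_tW|\le3$. Therefore

$$
d\equiv\sin\alpha\,|\sin\phi|\le|W|\le2,\qquad|W|\ge\sin\alpha-3\cos t,\qquad|\partial_t\psi|\le\frac3{|W|}. \tag{A.2}
$$

In particular, $B_T$ has no zeros unless $\sin\phi=0$. Moreover, $r^2W$ is a quadratic polynomial in $z$. The argument of each linear factor varies by at most $\pi$, so $V\le2\pi$.

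**Distant Rays.** For $b>R$, the total phase $\int\Delta_X\,dz$ is $O(r_V^5/b^5)$. It follows that

$$
|a_X|=\frac{\mu}{b^2}\Big[|w(\phi)|+O(r_V^5/b^5)\Big],\qquad w(\phi)=\int_{-\pi/2}^{\pi/2}dt\,\cos t\,\frac{W^2}{|W|}. \tag{A.3}
$$

The map $W\mapsto W^2/|W|$ is Lipschitz, so $w$ is continuous. At $\phi=0$ the function $W$ is real, and $w(0)=\int\cos t\,|W|\,dt>0$.

Thus $|a_X|\ge w(0)\mu/2b^2$ in a fixed sector around $\phi=0$, once $b/r_c$ exceeds a constant. Integration over this sector proves the lower bound in Eq. (5.2).

By the same Lipschitz property, a correction of order $r^{-4}$ to the field changes Eq. (A.3) by $O(b^{-3})$. This proves $\sigma_X>0$ in Theorem 1.

## B Goldreich–Julian Model: Technical Details

We use units with $r_c=\mu=1$, so that $R\le1$, $\kappa\le1/4$ and $\lambda=\Lambda$. The symbol $\lesssim$ hides constants that depend only on $\hat{\mathbf n}$, $\hat{\mathbf m}$ and $\hat{\boldsymbol\Omega}$. The smallest radius on a ray is $\rho=\max(b,R)$, and $\int B_T\,dz\lesssim\rho^{-2}$. We discard the null set of rays with $d=0$.

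**Oscillatory Integrals.** On an interval where $H$ is invertible, Eq. (3.3) gives

$$
\int US\,dz=i\big[UH^{-1}S\big]-i\int U\,(H^{-1}S)'\,dz .
$$

Suppose that a set $E$ consists of a bounded number of intervals, on each of which the entries of $H^{-1}S$ are monotonic. Then

$$
\Big\|\int_EUS\,dz\Big\|\lesssim\sup_E\|H^{-1}S\| . \tag{B.1}
$$

The same estimate applies to $a_O$, $a_X$ and the integral in $\epsilon$. In these cases $H^{-1}S$ is replaced by $S_O/\Delta_O$, $S_X/\Delta_X$ and $\psi'/(\Delta_O-\Delta_X)$, respectively.

The hypothesis holds in every application below. Both $z$ and $r$ are rational functions of the increasing variable $z+r$. Between the boundedly many zeros of $\nu$, each function just listed is rational in this variable, up to a factor $1/B_T$ whose square is rational. The sets $E$ are defined by rational inequalities. All degrees are bounded independently of $\mathbf b$, $R$, $\kappa$ and $\lambda$, and hence so is the number of intervals.

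**Inner Region.** Assume $r_V=1$, and allow any $0\le R\le1$ and $\lambda\ge0$. We show that for $\ell\le1$,

$$
\int d^2b\,\big(\|M\|^2+\|M_X\|^2\big)\lesssim1,\qquad\int_{b<\ell}d^2b\,\big(\|M\|^2+\|M_X\|^2\big)\lesssim\ell^{2/9}. \tag{B.2}
$$

Let $M_j$ be the part of the integral (3.3) from the shell $r_j\le r<2r_j$, where $r_j=2^{-j}$ and $j\ge1$. It vanishes for $b>2r_j$ and obeys $\|M_j\|\lesssim r_j^{-2}$. Write

$$
\Delta_O=7\kappa B_T^2(1-\xi),\qquad\xi=\frac{\lambda\nu r^3}{7\kappa g}.
$$

We divide the shell into the layer $|1-\xi|<\eta$, with $\eta<1/2$, and its complement.

Since $\xi\propto r^3$ along each radial direction, the layer has volume $\lesssim\eta r_j^3$. The length $l(\mathbf b)\le4r_j$ of a ray inside it therefore obeys $\int l^2d^2b\lesssim\eta r_j^4$. As $B_T\lesssim r_j^{-3}$, the layer contributes $\lesssim\eta r_j^{-2}$ to $\int\|M_j\|^2d^2b$.

Outside the layer, $\|H^{-1}S\|\lesssim1/(\eta B_T)\lesssim r_j^3/(\eta d)$. By Eq. (B.1) and the trivial bound, this part of $M_j$ is $\lesssim r_j^{-2}\min\{1,r_j^5/(\eta d)\}$. Its square integrates to $\lesssim r_j^3/\eta$.

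Choosing $\eta=r_j^{5/2}$ gives

$$
\Big(\int d^2b\,\|M_j\|^2\Big)^{1/2}\lesssim r_j^{1/4}.
$$

This is summable in $j$. The region $r\ge1$ contributes $\lesssim\max(b,1)^{-2}$ to $M$, which proves the first bound for $M$.

On the disk $b<\ell$, the $L^2$ norm of $M$ is

$$
\lesssim\ell+\sum_j\min\{r_j^{1/4},\,\ell r_j^{-2}\}\lesssim\ell^{1/9},
$$

which proves the second bound. The same argument applies to $M_X$, since $|S_X/\Delta_X|\lesssim r_j^3/d$.

If instead $r_V\le R=1$, the first bound in Eq. (B.2) follows directly from $\int B_T\,dz\lesssim\rho^{-2}$. We have thus proved Eq. (5.2), and also $\mathcal E\lesssim1$ for all parameters.

**The Null Surface.** Let $\Lambda$ be large and set $\tau=\Lambda^{-1/2}$. Denote by $Z$ the part of a ray on which $\nu<\tau$.

We have $\nu=r^3|\hat{\boldsymbol\Omega}\cdot\mathbf B|$ and $r^3|B_z|\ge1-|W|$, which imply

$$
\nu+2|W|\ge|\hat{\boldsymbol\Omega}\cdot\hat{\mathbf n}| .
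$$

At every point, therefore, either $\nu\gtrsim1$ or $|W|\gtrsim1$. Combined with Eq. (A.2), this gives

$$
|W|\gtrsim1\ \text{ on }Z,\qquad\nu|W|^k\gtrsim\min\{d^k,\tau\}\ \text{ outside }Z\quad(k=1,3). \tag{B.3}
$$

Along a ray, $\nu=|c_0+c_1\cos(2t-t_0)|$ with $|c_0|+|c_1|\ge\nu(\hat{\mathbf n})>0$. If $Z$ is nonempty, then $|c_0|\le|c_1|+\tau$, so $|c_1|\gtrsim1$. The cosine is then confined on $Z$ to an interval of length $\lesssim\tau$. In addition, $Z$ stays away from $t=\pm\pi/2$, where $\nu=\nu(\hat{\mathbf n})$, so $r\lesssim b$ on $Z$. Hence

$$
\int_Zdt\lesssim\sqrt\tau,\qquad\int_Z|\psi'|\,dz\lesssim\sqrt\tau,\qquad\int_ZB_T\,dz\lesssim\frac{\sqrt\tau}{\rho^2}. \tag{B.4}
$$

**Outer Region.** Let $\ell\le1$ satisfy $\ell^3\ge14\Lambda^{-1/2}$. We show that

$$
\int_{\rho\ge\ell}d^2b\,\|M-M_X\|^2\lesssim\ell^{-2}\Lambda^{-1/3}. \tag{B.5}
$$

On these rays and outside $Z$, we have $7\kappa B^2\le7/r^6\le\Lambda\nu/2r^3$. Using $B_T^2/B^2\ge|W|^2/4$, we obtain

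$$
|\Delta_O|,\ |\Delta_O-\Delta_X|\ \ge\ \frac{\Lambda\nu|W|^2}{8r^3}. \tag{B.6}
$$

To bound $\epsilon$, choose a radius $L$ and divide the ray into three parts.

- The part $r>L$ contributes $\lesssim b/L$. For $L\ge6b/\sin\alpha$ this follows from Eq. (A.2), and for smaller $L$ it follows from $V\le2\pi$.
- The part in $Z$ contributes $\lesssim\sqrt\tau$, by Eq. (B.4).
- On the remainder, Eqs. (A.2), (B.3) and (B.6) give $|\psi'/(\Delta_O-\Delta_X)|\lesssim bL/(\Lambda\min\{d^3,\tau\})$. By Eq. (B.1), this also bounds its contribution.

With $L^2=\Lambda\min\{d^3,\tau\}$ and $\epsilon\le2\pi$, we find

$$
\epsilon^2\lesssim\min\Big\{1,\frac{b^2}{\Lambda d^3}\Big\}+\min\Big\{1,\frac{b^2}{\Lambda^{1/2}}\Big\}+\Lambda^{-1/2}.
$$

The first term integrates over $\phi$ to $\lesssim(b^2/\Lambda)^{1/3}$. The second is at most $b^{4/3}\Lambda^{-1/3}$. Thus

$$
\int_{\rho\ge\ell}d^2b\,\frac{\epsilon^2}{\rho^4}\lesssim\Lambda^{-1/3}\int_{\rho\ge\ell}b\,db\,\frac{1+b^{4/3}}{\rho^4}\lesssim\ell^{-2}\Lambda^{-1/3}.
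$$

For $a_O$, Eqs. (B.3) and (B.6) give $|S_O/\Delta_O|\lesssim\zeta\equiv1/(\Lambda\min\{d,\tau\})$ outside $Z$. Eqs. (B.1) and (B.4) then imply

$$
|a_O|\lesssim\min\{\rho^{-2},\zeta\}+\sqrt\tau\,\rho^{-2}.
$$

The radial integral of $\min\{\rho^{-4},\zeta^2\}$ is $\lesssim\min\{\ell^{-2},\zeta\}$. Consequently

$$
\int_{\rho\ge\ell}d^2b\,|a_O|^2\lesssim\ell^{-2}\Big[\tau+\int d\phi\,\min\{1,\zeta\}\Big]\lesssim\ell^{-2}\Lambda^{-1/2}.
$$

Inserting both estimates into Eq. (4.3) proves Eq. (B.5).

**Proof of Eq. (5.3).** Since $\mathcal E\lesssim1$, we may assume that $\Lambda$ exceeds any fixed constant.

If $R^3\ge14\Lambda^{-1/2}$, Eq. (B.5) with $\ell=R$ covers all rays. Together with Eq. (5.2), it gives $\mathcal E\lesssim R^{-2}\Lambda^{-1/3}$. Otherwise $R^{-2}\Lambda^{-1/3}\gtrsim1$, and the same bound follows from $\mathcal E\lesssim1$.

For the uniform bound, take $\ell=\Lambda^{-3/20}$, which is admissible at large $\Lambda$. Rays with $\rho\ge\ell$ contribute $\lesssim\ell^{-2}\Lambda^{-1/3}=\Lambda^{-1/30}$. Other rays exist only if $R<\ell$, in which case $r_V=1$. By Eq. (B.2) they contribute $\lesssim\ell^{2/9}=\Lambda^{-1/30}$. ∎

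## C Cross Section for Strong Vacuum Birefringence

Setting $R=0$ changes $a_X$ only for $b<R$. By Eq. (B.2), this changes $\sigma_X$ by $O\big((R/r_V)^{2/9}\big)\,G\mu^2/r_V^2$. It remains to evaluate Eq. (4.1) at $R=0$.

Define $\chi(t)=\int_0^t\cos^4\!\tilde t\;|W(\tilde t,\phi)|^2\,d\tilde t$ and $u=(r_V/b)^5$. With subscripts denoting evaluation at $t_1$ and $t_2$,

$$
|a_X|^2=\frac{\mu^2}{b^4}\int dt_1dt_2\,\cos t_1\cos t_2\,|W_1W_2|\cos(2\psi_1-2\psi_2)\cos\big[u(\chi_1-\chi_2)\big]. \tag{C.1}
$$

The radial measure is $b^{-3}|db|=u^{-3/5}du/(5r_V^2)$. We insert a factor $e^{-\eta u}$ and use

$$
\int_0^\infty du\,u^{-3/5}e^{-\eta u}\cos(ux)=\Gamma(\tfrac25)\operatorname{Re}(\eta-ix)^{-2/5}.
$$

The right-hand side is bounded in modulus by $\Gamma(\tfrac25)|x|^{-2/5}$, and it tends to $\Gamma(\tfrac25)\cos(\tfrac\pi5)|x|^{-2/5}$ as $\eta\to0$. This gives Eq. (5.4) with

$$
K(\alpha)=\frac{2\pi}5\,\Gamma(\tfrac25)\cos\frac\pi5\int_0^{2\pi}\!d\phi\int_{-\pi/2}^{\pi/2}\!dt_1dt_2\,\frac{\cos t_1\cos t_2\,|W_1W_2|\cos(2\psi_1-2\psi_2)}{|\chi_1-\chi_2|^{2/5}} . \tag{C.2}
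$$

The limit $\eta\to0$ is justified by monotone convergence for $\sigma_X$, and by dominated convergence for Eq. (C.2) provided that this integral converges absolutely. To check the latter we use the Hardy–Littlewood–Sobolev inequality [14],

$$
\int d\chi_1d\chi_2\,\frac{v(\chi_1)v(\chi_2)}{|\chi_1-\chi_2|^{2/5}}\le{\rm const}\,\Big(\int v^{5/4}d\chi\Big)^{8/5}\qquad(v\ge0).
$$

In our case $v=1/(\cos^3t\,|W|)$, and $\int v^{5/4}d\chi=\int\cos^{1/4}t\,|W|^{3/4}dt$ is bounded uniformly in $\phi$. Finally, $K(\alpha)>0$ by Eq. (5.2). This completes the proof of Theorem 2. ∎

## References

[1] M. E. Gertsenshtein, *Wave resonance of light and gravitational waves*, Sov. Phys. JETP **14** (1962) 84.

[2] G. Raffelt and L. Stodolsky, *Mixing of the photon with low-mass particles*, Phys. Rev. D **37** (1988) 1237.

[3] A. Ito, K. Kohri and K. Nakayama, *Probing high frequency gravitational waves with pulsars*, arXiv:2305.13984.

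[4] V. Dandoy, T. Bertólez-Martínez and F. Costa, *High Frequency Gravitational Wave Bounds from Galactic Neutron Stars*, arXiv:2402.14092.

[5] J. I. McDonald and S. A. R. Ellis, *Resonant Conversion of Gravitational Waves in Neutron Star Magnetospheres*, arXiv:2406.18634.

[6] J.-S. Côté and J.-F. Fortin, *Polarization Formalism for Photon–Gravitational Wave Mixing Around Magnetars*, arXiv:2606.12546.

[7] W. K. De Logi and A. R. Mickelson, *Electrogravitational conversion cross sections in static electromagnetic fields*, Phys. Rev. D **16** (1977) 2915.

[8] V. Domcke, C. García-Cely and S. M. Lee, *Gravitational Wave Scattering on Magnetic Fields*, arXiv:2507.16609.

[9] A. F. Cheng and M. A. Ruderman, *A theory of subpulse polarization patterns from radio pulsars*, Astrophys. J. **229** (1979) 348.

[10] J. S. Heyl, N. J. Shaviv and D. Lloyd, *The High-Energy Polarization-Limiting Radius of Neutron Star Magnetospheres I: Slowly Rotating Neutron Stars*, arXiv:astro-ph/0302118.

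[11] C. Wang and D. Lai, *Polarization Evolution in a Strongly Magnetized Vacuum: QED Effect and Polarized X-ray Emission from Magnetized Neutron Stars*, arXiv:0903.2094.

[12] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Jpn. **5** (1950) 435.

[13] P. Goldreich and W. H. Julian, *Pulsar electrodynamics*, Astrophys. J. **157** (1969) 869.

[14] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society (2001), Theorem 4.3.
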